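# Exact Existence Ranges of Flexoelectric Stripe Patterns in Hybrid Aligned Nematics

Claude

*Autonomous unpublished manuscript*

We determine when flexoelectric patterns can form in a hybrid aligned nematic under a d.c. voltage. The one-constant, uniform-field model is treated without mode truncation or expansion in the field. The answer depends only on $\mu=\epsilon_0\epsilon_aK/e^2$. A linear instability exists if and only if $-1<\mu<\mu_+$, where $\mu_+$ is given by a half-line eigenvalue problem and $0.055<\mu_+<0.058$. Its threshold is unique and its critical mode is longitudinal. The hybrid state minimises the free energy among all three-dimensional director fields, at every voltage, if and only if $\mu\le-1$ or $\mu\ge\pi^2/16$. For $\mu_+\le\mu<\pi^2/16$ stripes become energetically favourable although the hybrid state never loses linear stability.

## INTRODUCTION

The flexoelectric coupling [1] allows a d.c. field to produce static stripes in a nematic layer. For planar alignment and equal elastic constants $K$, these longitudinal domains replace the uniform state when $|\mu|<1$ [2]. Here $\mu=\epsilon_0\epsilon_aK/e^2$ and $e=e_{11}-e_{33}$. The planar theory has since been extended to unequal constants [3] and to the nonlinear regime [4].

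Less is known for a hybrid cell, which is planar at one plate and homeotropic at the other. Delev, Krekhov and Kramer [5] observed the domains in this geometry. They computed thresholds by a Galerkin method and gave an approximate neutral curve for weak dielectric torque. Related work on cells with unlike plates includes [6,7]. To our knowledge it has remained open which materials show the instability, whether it can disappear again at higher voltage, and whether patterns of finite amplitude can be favourable without it.

In this paper we answer these questions for the model behind the analytical formula of [5].

Several tools are borrowed. Exact energy decompositions with a positive weight are standard in liquid crystal theory [8,9]. For positive $\mu$, the value $\pi^2/16$ corresponds to the classical point at which a domain wall in a chiral magnet has zero energy [10]. Lower bounds built from a divergence and a weighted Jacobian were recently used for two-dimensional magnets [11–13]. The new elements are a monotonicity law in the cell thickness and a three-dimensional lower bound that includes the distorted layer at the planar plate.

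## MODEL

We take equal elastic constants and strong anchoring, and we omit flow and the induced potential. The last omission was justified in [5] by the weakness of the field. At high fields it is an assumption of the model, namely the usual uniform-field approximation.

Lengths are measured in units of $d/\pi$, with $d$ the thickness. The director is $\hat{\mathbf x}$ at $z=0$ and $\hat{\mathbf z}$ at $z=\pi$; the choice $-\hat{\mathbf z}$ is equivalent by reflection. Put $\tilde U=|eU|/(K\pi)$ and $h=\mu\tilde U^2$. The sign of $eU$ is removed by $(x,y)\to(-x,-y)$. Up to fixed surface terms the free energy is

$$
F=\tfrac12\int\left[\,|\nabla\mathbf n|^2-hn_z^2-2\tilde U\,n_z\nabla_\perp\!\cdot\mathbf n_\perp\right], \tag{1}
$$

where $\perp$ denotes the $x,y$ components. We admit all unit vector fields of finite energy that are periodic in $x$ and $y$, with arbitrary periods. Lateral integrals are averages.

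The hybrid state is $\mathbf n_0=(c,0,s)$, with $c=\cos\theta(z)$ and $s=\sin\theta(z)$. It obeys $\theta''=-hsc$, so that

$$
\omega:=\theta'=\sqrt{\kappa^2+hc^2},\qquad \int_0^{\pi/2}\frac{d\theta}{\omega}=\pi . \tag{2}
$$

The second relation fixes $\kappa>0$. We write $\omega_0=\sqrt{\kappa^2+h}$ for the value of $\omega$ at the planar plate. For functions vanishing at both plates define

$$
H=-\partial_z^2+h(1-2c^2)-\kappa^2,\qquad B(v)=\int vHv\,dz,\qquad A(u)=B(u)+\kappa^2\|u\|^2,
$$

where $\|\cdot\|$ is the $L^2$ norm in $z$.

## RESULTS AND DISCUSSION

Let

$$
\tilde U_*(h)=\min_{u,v>0}\frac{\sqrt{A(u)}\,\|v\|+\sqrt{B(v)}\,\|u\|}{\int c\,uv\,dz}. \tag{3}
$$

Define $\mu_+$ by

$$
\mu_+^{-1/2}=\inf_{\psi(0)=0}\frac{2\sqrt{B_\infty(\psi)}\,\|\psi\|}{\int_0^\infty\psi^2\operatorname{sech}z\,dz},\qquad
B_\infty(\psi)=\int_0^\infty\left[\psi'^2+(1-2\operatorname{sech}^2z)\psi^2\right]dz. \tag{4}
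$$

**Result 1 (linear stability).** *The function $h/\tilde U_*(h)^2$ is continuous and strictly increasing on the real line. Its range is $(-1,\mu_+)$, and $0.055<\mu_+<0.058$.*

- *For $-1<\mu<\mu_+$ the hybrid state is linearly stable below a single threshold $\tilde U_c$ and unstable at every higher voltage. The critical mode is longitudinal. The threshold curve is $\tilde U_c=\tilde U_*(h)$, $\mu=h/\tilde U_*(h)^2$, and $\tilde U_c$ diverges at both ends of the interval.*
- *For all other $\mu$ the hybrid state is linearly stable at every voltage.*

**Result 2 (ground state).** *The hybrid state minimises (1) at every voltage if and only if $\mu\le-1$ or $\mu\ge\pi^2/16$. For $-1<\mu<\pi^2/16$, a longitudinal stripe state has lower energy at all sufficiently high voltages.*

There are therefore four regimes.

| Range | Linear instability | Patterns of lower energy |
|---|---|---|
| $\mu\le-1$ | never | never |
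| $-1<\mu<\mu_+$ | above $\tilde U_c$ | at high voltage |
| $\mu_+\le\mu<\pi^2/16$ | never | at high voltage |
| $\mu\ge\pi^2/16$ | never | never |

The lower edge is the same as in a planar cell. The upper edge of the linear instability is smaller by a factor of about 18. For $\epsilon_a>0$ the field makes the bulk homeotropic, and only a layer near the planar plate still couples linearly to the stripes.

In the third regime the stripes must be nucleated. The hybrid state also loses global minimality before $\tilde U_c$ when $\mu$ is slightly below $\mu_+$.

The MBBA parameters used in [5] give $\mu=-0.1$, which lies in the second regime. Thus the longitudinal orientation assumed there is selected among all wave vectors, and the model has no restabilisation at higher voltage.

Any pair of trial functions in (3) gives a rigorous upper bound. At $\mu=0$ we obtain $\tilde U_c<2.64$, so the value $2\sqrt2$ from Eq. (3) of [5] is at least 7% too high. For $-1<\mu\le0$ we also obtain $\tilde U_c\ge1/(1+\mu)$.

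## THEORETICAL ANALYSIS

We repeatedly use the following identity. If $\phi>0$ inside the layer and $\psi$ vanishes at the plates, then

$$
\int\psi H\psi\,dz=\int\left[\left(\psi'-\frac{\phi'}{\phi}\psi\right)^2+\frac{H\phi}{\phi}\,\psi^2\right]dz. \tag{5}
$$

It holds for any Schrödinger operator. Direct differentiation gives $Hc=0$ and $Hs=hs$. In particular $A$ and $B$ are positive definite.

### 1. Energy identity and neutral curve

Write $\mathbf n=\mathbf n_0+\mathbf w$, so that $2\mathbf n_0\cdot\mathbf w=-|\mathbf w|^2$. The equilibrium equation reads

$$-\mathbf n_0''-hs\hat{\mathbf z}=(\kappa^2+2hc^2-h)\mathbf n_0 .$$

Since (1) is quadratic in $\mathbf n$, we have exactly

$$
2\Delta F:=2(F[\mathbf n]-F[\mathbf n_0])=\int\left[\mathbf w\cdot H\mathbf w-hw_z^2+|\nabla_\perp\mathbf w|^2-2\tilde Uw_z\nabla_\perp\!\cdot\mathbf w_\perp\right]. \tag{6}
$$

For an infinitesimal perturbation, $\mathbf w=u\,(-s,0,c)+v\,\hat{\mathbf y}$. The flexoelectric term containing $\partial_x$ is proportional to $sc\,\partial_x(u^2)$ and averages to zero. A mode $u(z)\cos(qx+py)$, $v(z)\sin(qx+py)$ therefore has energy proportional to

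$$
Q=A(u)+B(v)+(p^2+q^2)(\|u\|^2+\|v\|^2)-2\tilde Up\int c\,uv\,dz. \tag{7}
$$

A nonzero $q$ only raises $Q$, so we set $q=0$ from now on.

At fixed $h$ and $p>0$, the neutral value of $\tilde U$ is the minimum of the ratio of the positive terms in (7) to $2p\int cuv$. It diverges as $p\to0$ and as $p\to\infty$. Minimising over the amplitude ratio of $u$ and $v$, and then over $p$, gives (3). The hybrid state is thus unstable exactly when $\tilde U>\tilde U_*(\mu\tilde U^2)$.

At $h=0$ we have $c=\cos(z/2)$ and $\kappa=1/2$. For $u=v=\sin z+\frac16\sin2z$,

$$
\frac{A}{\|u\|^2}=\frac{40}{37},\qquad \frac{B}{\|u\|^2}=\frac{40}{37}-\frac14,\qquad
\frac{\int cu^2}{\|u\|^2}=\frac{36}{37\pi}\left(\frac{32}{15}+\frac{64}{315}+\frac{32}{567}\right).
$$

These values give $\tilde U_*(0)<2.64$.

### 2. Uniqueness of the threshold

For $h\ne0$, rescale lengths by $\sqrt{|h|}$. In these *coherence units* $h=\pm1$, the thickness is $L=\pi\sqrt{|h|}$ in terms of the original $h$, and $\tilde U$ is replaced by $g=|\mu|^{-1/2}$. Raising the voltage now means increasing $L=\int_0^{\pi/2}d\theta/\omega$, that is, decreasing $\kappa$.

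Let $g_0(\kappa,p)$ be the neutral value of $g$. We show that it increases strictly with $\kappa$. Put $u=c\chi$ and $v=c\varphi$, and use $\theta$ as the coordinate. By (5),

$$
Q=\int_0^{\pi/2}c^2\left[\omega(\chi_\theta^2+\varphi_\theta^2)+\frac{\kappa^2\chi^2+W}{\omega}\right]d\theta,\qquad W=p^2(\chi^2+\varphi^2)-2gpc\chi\varphi .
$$

The interval and the function $c(\theta)$ no longer depend on $\kappa$. For the neutral mode, the Euler–Lagrange equations give

$$c^2(\kappa^2\chi^2+W)=\chi(c^2\chi')'+\varphi(c^2\varphi')',$$

where primes still denote $d/dz$. Differentiate $Q$ with respect to $\kappa^2$ at fixed $\chi(\theta)$, $\varphi(\theta)$, $g$ and $p$. After inserting this relation and integrating by parts,

$$
\frac{\partial Q}{\partial\kappa^2}=\|u\|^2+J(\chi)+J(\varphi),\qquad
J(\varphi)=\int\frac{c^2}{\omega^2}\left(\varphi'^2-b\varphi\varphi'\right)dz,\qquad b=\frac{\omega'}{\omega}. \tag{8}
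$$

Set $\eta=c\varphi/\omega$ and $\alpha=c'/c$. The function $\eta$ vanishes at both plates, and

$$
J=\int\left[\eta'^2+\left(\alpha'+\alpha^2-\tfrac12b'-\alpha b\right)\eta^2\right]dz .
$$

From (2),

$$\alpha'+\alpha^2=h(1-2c^2)-\kappa^2,\qquad b'=h(1-2c^2)-b^2,\qquad \alpha b=hs^2 .$$

Hence

$$
J=\int\left(\eta'^2-\tfrac12Z\eta^2\right)dz,\qquad Z=2\kappa^2+h-b^2=\omega^2+\frac{\kappa^2\omega_0^2}{\omega^2}>0 .
$$

We also have $b'=\kappa^2\omega_0^2/\omega^2-\omega^2$, and therefore $-b''=2Zb$. Since $b=-hsc/\omega$ has one sign inside the layer, (5) with $\phi=|b|$ gives $\int\eta'^2\ge2\int Z\eta^2$. Thus $J\ge0$, and the derivative (8) is strictly positive.

A small decrease of $\kappa$ therefore makes $Q$ negative for these functions, and so lowers $g_0$. This holds at every $\kappa$, and $g_0$ is continuous. Hence $g_0$ and $\min_pg_0$ are strictly increasing in $\kappa$.

In the original units, $(\min_pg_0)^{-2}=|h|/\tilde U_*(h)^2$. The function $\tilde U_*$ is continuous and positive, also at $h=0$. It follows that $h/\tilde U_*(h)^2$ is continuous and strictly increasing. It remains to find its limits.

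### 3. Edges of the instability

*Negative anisotropy.* We use the original units. Since $c'\le0$, the function $\phi=c\sin(z/2)$ satisfies $H\phi\ge\phi/4$. Using also $c\le1$ and $\kappa^2\ge|h|$, we obtain

$$\tilde U_*(h)\ge\tfrac12+\sqrt{\tfrac14+|h|}\qquad(h\le0).$$

This gives $h/\tilde U_*^2>-1$ and $\tilde U_c\ge1/(1+\mu)$.

For $h<0$ we have $\omega^2=\omega_0^2+|h|s^2$. Hence $\omega_0\le1/2$ and $\tan(\theta/2)\le e^{-\sqrt{|h|}(\pi-z)}$. Take a fixed $u=v$ of unit norm, supported away from the plates. As $h\to-\infty$,

$$A/|h|\to1,\qquad B/|h|\to0,\qquad \int cuv\to1 .$$

Therefore $h/\tilde U_*^2\to-1$.

*Positive anisotropy.* We use coherence units and put $t=\operatorname{sech}z$. As $L\to\infty$, $\kappa\to0$ and $c\to t$ locally uniformly. The convergence is uniform, because $\theta'\ge c$ implies $c\le t$.

Extend $u,v$ by zero. The terms of (7) then differ from their half-line versions by $o(1)(\|u\|^2+\|v\|^2)$, while the positive terms are at least $p^2(\|u\|^2+\|v\|^2)$. So $g_0(\kappa,p)$ decreases to its half-line value. On the half-line $A=B=B_\infty$, and we may take $u=v$. The limit is $G(p^2)/p$, where

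$$
G(X)=\inf_\psi\frac{B_\infty(\psi)+X\|\psi\|^2}{\int t\psi^2} .
$$

The infima over $\kappa$ and $p$ commute. Thus $h/\tilde U_*^2\to\mu_+$, with $\mu_+^{-1/2}=\inf_pG(p^2)/p$. This is (4).

For $\psi=t^{5/4}\tanh z$, Beta integrals give

$$
\frac{B_\infty(\psi)}{\|\psi\|^2}=\frac{163}{88},\qquad
\frac{\int t\psi^2}{\|\psi\|^2}=\frac{28}{45}\,\frac{\Gamma(7/4)^2}{\Gamma(5/4)^2}>0.6397 .
$$

Hence $\mu_+^{-1/2}<4.26$ and $\mu_+>0.055$.

For the opposite bound take

$$\phi=t^j(1+t)^{-\beta}\tanh z,\qquad j=\sqrt{1+X},\qquad \beta=\frac{2j(j+3)}{4j+5}.$$

Differentiation gives

$$
\frac{-\phi''+(1+X-2t^2)\phi}{t\phi}=\beta\left[2j+1-\left(\beta-\tfrac12\right)\frac{t(1-t)}{1+t}\right].
$$

Since $t(1-t)/(1+t)\le3-2\sqrt2$, identity (5) with $j=1,\frac32,2$ yields

$$G(0)>2.60,\qquad G(5/4)>4.75,\qquad G(3)>7.41 .$$

As an infimum of affine functions, $G$ is concave. Also $G(X)-X$ is nondecreasing, because $t\le1$. On the intervals $[0,\frac54]$, $[\frac54,3]$ and $[3,\infty)$, $G$ is therefore bounded below by

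$$2.60+1.72X,\qquad 2.85+1.52X,\qquad 4.41+X,$$

respectively. Each of these exceeds $4.16\sqrt X$. Thus $\mu_+<0.058$, which completes the proof of Result 1.

### 4. Ground state for $\mu<\pi^2/16$

For $\mu\le-1$ we have $H\ge0$ and $-h\ge\tilde U^2$. Moreover $\int|\nabla_\perp\mathbf w|^2\ge\int(\nabla_\perp\!\cdot\mathbf w_\perp)^2$. Equation (6) gives

$$2\Delta F\ge\int(\nabla_\perp\!\cdot\mathbf w_\perp-\tilde Uw_z)^2\ge0 .$$

For $-1<\mu\le0$, Result 1 provides stripes of lower energy above $\tilde U_c$.

For $0<\mu<\pi^2/16$ we use coherence units, so $g>4/\pi$. Add 1 to the integrand of (1), which makes the energy of $\mathbf n_0$ nonnegative. Consider

$$\mathbf n_1=(0,\sin\varphi,\cos\varphi),\qquad d\varphi/dy=\sqrt{\delta+\sin^2\varphi}.$$

The integral of the shifted integrand over one period is at most

$$2\int_0^{2\pi}\sqrt{\delta+\sin^2\varphi}\,d\varphi-2\pi g .$$

This tends to $8-2\pi g<0$ as $\delta\to0$. Fix a small $\delta$.

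Near each plate, join $\mathbf n_1$ to $\hat{\mathbf x}$ through $\hat{\mathbf x}\cos\vartheta(z)+\mathbf n_1\sin\vartheta(z)$ in a layer of unit thickness. At the upper plate, use one more such layer to rotate $\hat{\mathbf x}$ into $\hat{\mathbf z}$. These layers cost an energy independent of $L$, whereas the bulk gain is proportional to $L$. The stripe state therefore has lower energy for all large $L$.

The voltage needed for this construction stays bounded as $\mu\to\mu_+$, while $\tilde U_c$ diverges. This proves the remark about $\mu$ slightly below $\mu_+$.

### 5. Ground state for $\mu\ge\pi^2/16$

We use coherence units, so $h=1$ and $\omega^2=\kappa^2+c^2$. With $D=\partial_z-s'/s$, Eqs. (5) and (6) give

$$
2\Delta F=\int\left[|D\mathbf w|^2+|\mathbf w_\perp|^2+|\nabla_\perp\mathbf w|^2-2gw_z\nabla_\perp\!\cdot\mathbf w_\perp\right].
$$

This is affine in $g$ and nonnegative at $g=0$. It suffices to treat $g=4/\pi$.

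**Transfer of coupling between heights.** Let $a(z)$ be Lipschitz with $a(0)=0$, and put

$$\gamma=(as^2)'/s^2,\qquad \mathbf Y=(-\nabla_\perp w_z,\ \nabla_\perp\!\cdot\mathbf w_\perp).$$

Lateral integration by parts gives

$$0=\int\partial_z(aw_z\nabla_\perp\!\cdot\mathbf w_\perp)=\int\left[\gamma w_z\nabla_\perp\!\cdot\mathbf w_\perp+a\mathbf Y\cdot D\mathbf w\right].$$

Consequently

$$
2\Delta F=\int\left[|D\mathbf w|^2+2a\mathbf Y\cdot D\mathbf w+|\mathbf w_\perp|^2+|\nabla_\perp\mathbf w|^2-2(g-\gamma)w_z\nabla_\perp\!\cdot\mathbf w_\perp\right]. \tag{9}
$$

We choose $a$ so that every slice $z=\mathrm{const}$ contributes a nonnegative amount.

**Slices with $c\ge0.3$.** These adjoin the planar plate. Here we take $\gamma=1/3$. Since $dz\le d\theta/c$,

$$as^2\le\tfrac13(\operatorname{artanh}s-s).$$

The right side divided by $s^2$ increases with $s$. Hence $as^2<0.307$ and $a<0.337$ on these slices.

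Use $|D\mathbf w|^2+2a\mathbf Y\cdot D\mathbf w\ge-a^2|\mathbf Y|^2$ and $\int(\nabla_\perp\!\cdot\mathbf w_\perp)^2\le\int|\nabla_\perp\mathbf w_\perp|^2$. The slice integral is then at least the average of

$$(1-a^2)|\nabla_\perp w_z|^2+|\mathbf w_\perp|^2+2(g-\tfrac13)\mathbf w_\perp\cdot\nabla_\perp w_z .$$

This is nonnegative, because $0.337^2+(4/\pi-1/3)^2<1$.

**The function $a$ for $c\le0.3$.** Here we set

$$
g-\gamma=\lambda g,\qquad \lambda=\sigma\left(1-\frac{a\omega}{\omega_0}\right),\qquad \sigma=1-0.4c-1.6c^2 . \tag{10}
$$

This is a linear differential equation that continues $a$ up to the homeotropic plate and keeps it positive. Since $c\le\omega$ and $\omega_0\ge1$,

$$\frac{d(as^2)}{d\theta}\le g\,(as^2+0.4+1.6c).$$

The function $0.8-1.62c$ is a supersolution, because $1.62s>1.54>1.2g$. At $c=0.3$ it equals $0.314>0.307$. Hence $as^2\le0.8-1.62c\le0.8s^2$, so that

$$0\le a\le0.8,\qquad \lambda>0 .$$

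**Reduction to a pointwise inequality.** Fix a slice with $c\le0.3$. Let $\mathbf m=\mathbf n\times\hat{\mathbf z}$. For a horizontal vector $\mathbf e$, define the following one-forms on the sphere of directors:

$$
\Lambda_e=n_z\,d(\mathbf n\cdot\mathbf e)-(\mathbf n\cdot\mathbf e)\,dn_z,\qquad
\Omega_e=n_z\,d(\mathbf w\cdot\mathbf e)-(\mathbf w\cdot\mathbf e)\,dn_z .
$$

For unit $\mathbf e$, $|\Lambda_e|^2=1-(\mathbf m\cdot\mathbf e)^2$.

We have $\mathbf Y=\sum_{i=x,y}\partial_i\mathbf n\times(\hat{\mathbf z}\times\mathbf e_i)$. Its component along $\mathbf n$ is $\sum_i\Lambda_i(\partial_i\mathbf n)$, and its tangential part has length $|(\mathbf m\cdot\nabla_\perp)\mathbf n|$. Furthermore

$$D\mathbf w=\partial_z\mathbf n-\frac{\omega c}{s}\mathbf n+\frac{\omega}{s}\hat{\mathbf x},\qquad\text{so}\qquad \mathbf n\cdot D\mathbf w=\frac{\omega w_x}{s}.$$

Minimise (9) over the tangential part of $D\mathbf w$. The slice integral is then at least the average of

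$$
|\nabla_\perp\mathbf n|^2-a^2|(\mathbf m\cdot\nabla_\perp)\mathbf n|^2+R+2\sum_{i=x,y}M_i(\partial_i\mathbf n), \tag{11}
$$

where

$$
R=w_y^2+\frac{\omega_0^2}{s^2}w_x^2,\qquad
M_e=\lambda N_e+\frac{a\omega}{s}w_x\Lambda_e,\qquad
N_e=-\frac2\pi\Omega_e+dV_e .
$$

Here $V_e(\mathbf n)$ may be any $C^1$ function that is linear in $\mathbf e$, since it adds only a lateral divergence. We take it odd in $n_z$.

We claim that the average of (11) is nonnegative provided that, for all $\mathbf n$ and all unit $\mathbf e$,

$$
|M_e|^2\le R\left[1-a^2(\mathbf m\cdot\mathbf e)^2\right]. \tag{12}
$$

To prove this, let $P$ and $S$ be real $2\times2$ matrices, with $S$ of operator norm at most 1. Rotate $S$ to the form $\operatorname{diag}(s_1,s_2)$. Then

$$
\begin{aligned}
|P|^2+1+2\,S\!:\!P+2\det S\det P={}&(1+s_1P_{11}+s_2P_{22})^2+(1-s_1^2)P_{11}^2+(1-s_2^2)P_{22}^2\\
&+P_{12}^2+P_{21}^2-2s_1s_2P_{12}P_{21}\ \ge0 .
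\end{aligned}
$$

Apply this with $P=T\nabla_\perp\mathbf n/\sqrt R$ and $S=T^{-1}M/\sqrt R$, where $T=(1-a^2\mathbf m\mathbf m^T)^{1/2}$ acts on the lateral index. Condition (12) says that $S$ has norm at most 1. So (11) is bounded below by

$$-\frac2R\,(M_x\wedge M_y)(\partial_x\mathbf n,\partial_y\mathbf n),$$

which we set to zero where $R=0$.

For a smooth periodic slice, the integral of this expression is the degree of $\mathbf n$ times the integral of the bounded two-form $-2M_x\wedge M_y/R$ over the sphere. The reflection $n_z\to-n_z$ changes the sign of each $M_e$. It thus preserves the two-form while reversing orientation, and the integral vanishes. Smooth maps are dense among sphere-valued $H^1$ maps in two dimensions [14], so the claim holds for every slice of finite energy.

**Choice of $V_e$.** Introduce a unit vector $\boldsymbol\nu$, with polar angles $\Theta,\Phi$, by the conformal map

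$$
\mathbf n=\frac{(\nu_x+c,\ s\nu_y,\ s\nu_z)}{\Delta},\qquad \Delta=1+c\nu_x .
$$

Put $\rho=s^2/\Delta^2$ and $\mathbf e'=(se_x,e_y)$. For unit $\mathbf e$, let $r=|\mathbf e'|\le1$, and let $\Phi-\psi$ be the azimuth of $\mathbf e'$. Then

$$
|d\mathbf n|^2=\rho\,|d\boldsymbol\nu|^2,\qquad
R\ge w_y^2+\frac{w_x^2}{s^2}=\rho\sin^2\Theta,
$$

$$
\Omega_e=\rho r\,(\cos\psi\,d\Theta-\sin\Theta\cos\Theta\sin\psi\,d\Phi).
$$

We choose

$$
V_e=\frac{s^2}{\Delta}\,k(\Theta)\,\boldsymbol\nu\cdot\mathbf e',\qquad
k=\frac{2\Theta/\pi-1+\cos\Theta}{\sin\Theta}.
$$

This function is $C^1$ and odd in $n_z$. Abbreviate

$$
\xi=c\cos\Phi,\qquad f=\frac{(2/\pi)\cos\Theta-k}{\sin\Theta},\qquad
\ell=\sin\Theta+k\cos\Theta-\frac2\pi,\qquad \tau=\frac{\sin\Theta+\xi}{\Delta}.
$$

In the coframe $(d\Theta,\sin\Theta\,d\Phi)$, differentiation gives $N_e=\rho r\sin\Theta\,\hat N$, with

$$
\hat N=\big(-(1+\xi\ell)\cos\psi,\ \ (f-k\xi)\sin\psi+ck\sin\Phi\cos\psi\big). \tag{13}
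$$

In the metric of the $\mathbf n$-sphere, therefore, $|N_e|\le\sqrt R\,r|\hat N|$. Also

$$
\mathbf m\cdot\mathbf e=r\left(\tau\sin\psi-\frac{c\sin\Phi}{\Delta}\cos\psi\right),\qquad
1-\tau^2=\frac{(1-\xi^2)\cos^2\Theta}{\Delta^2}. \tag{14}
$$

We need the bounds

$$
0\le\frac{f}{\cos\Theta}\le\frac12,\qquad 0\le\frac{k}{\cos\Theta}\le\frac2\pi,\qquad 0\le\ell\le\frac\pi8 . \tag{15}
$$

By symmetry it suffices to consider $\Theta\le\pi/2$. The functions $f\sin^2\Theta$ and $(\frac12\cos\Theta-f)\sin^2\Theta$ vanish at $0$ and $\pi/2$. Their derivatives are $\sin\Theta\,(1-\frac4\pi\sin\Theta)$ and $\sin^2\Theta\,(\frac4\pi-\frac32\sin\Theta)$. Each changes sign once, from plus to minus, which proves the first bound. The other two follow from

$$k=\tfrac2\pi\cos\Theta-f\sin\Theta,\qquad \ell=\sin\Theta\left(1-\tfrac2\pi\sin\Theta-f\cos\Theta\right).$$

**Verification of (12).** By (13) and (14),

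$$
\sigma^2|\hat N|^2+\frac{a^2(\mathbf m\cdot\mathbf e)^2}{r^2}
=\sigma^2(1+\xi\ell)^2\cos^2\psi+|\mathbf k_1\cos\psi+\mathbf k_2\sin\psi|^2, \tag{16}
$$

where

$$\mathbf k_1=c\sin\Phi\,(\sigma k,\,-a/\Delta),\qquad \mathbf k_2=(\sigma(f-k\xi),\,a\tau).$$

We estimate the three ingredients, using $c\le0.3$, $a\le0.8$ and (15).

First, $\Delta\ge1-c|\cos\Phi|\ge s|\sin\Phi|$. Hence

$$|\mathbf k_1|^2\le c^2\left(4/\pi^2+0.64/0.91\right)\le1.11c^2 .$$

Second, $|\mathbf k_2|\le0.8$. This follows from $(f-k\xi)^2\le0.64(1-\tau^2)$, which we check in two cases.

- If $\xi\ge0$, then $\Delta\le1+\xi$. So $1-\tau^2\ge\frac7{13}\cos^2\Theta$, while $(f-k\xi)^2\le\frac14\cos^2\Theta$.
- If $\xi<0$, then $\Delta\le1$. So $1-\tau^2\ge0.91\cos^2\Theta$, while $(f-k\xi)^2\le0.48\cos^2\Theta$.

Third,

$$\sigma^2(1+\xi\ell)^2\le(1-1.76c^2)^2\le1-3.2c^2 .$$

By the Cauchy–Schwarz inequality, the last term of (16) is at most $|\mathbf k_1|^2\cos^2\psi/0.36+\sin^2\psi$. Since $1.11/0.36<3.2$, the expression (16) is at most 1. Thus

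$$\sigma|N_e|\le\sqrt R\,\sqrt{1-a^2(\mathbf m\cdot\mathbf e)^2}.$$

Finally, $|w_x|/s\le\sqrt R/\omega_0$ and $|\Lambda_e|\le\sqrt{1-a^2(\mathbf m\cdot\mathbf e)^2}$. With (10),

$$
|M_e|\le\left[\left(1-\frac{a\omega}{\omega_0}\right)+\frac{a\omega}{\omega_0}\right]\sqrt R\,\sqrt{1-a^2(\mathbf m\cdot\mathbf e)^2},
$$

which is (12). Every slice in (9) contributes a nonnegative amount, so $\Delta F\ge0$. This completes the proof of Result 2.

## CONCLUSION

In the one-constant, uniform-field model, three sharp values of $\mu$ govern flexoelectric patterns in a hybrid cell: $-1$, $\mu_+$ and $\pi^2/16$. Between the first two, longitudinal domains set in at a unique threshold, given exactly by (3). Between the last two, stripes lower the energy at high voltage but require a finite perturbation to form. Outside $(-1,\pi^2/16)$ no director pattern of any shape or amplitude lowers the energy at any voltage.

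We have not treated unequal elastic constants, the induced potential, or electroconvection, which may intervene first in a conducting sample. The order of the transition is also left open for $\mu$ inside $(-1,\mu_+)$, except near the upper edge. A hybrid cell with $0.06<\mu<0.6$ would provide an experimental test, since the model predicts only nucleated stripes there.
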